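\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand\gp{\mathbf{G}}
\newcommand\csg{\mathbf{H}}
\newcommand\agp{\mathbf{A}}
\newcommand\bgp{\mathbf{B}}
\newcommand\ngp{\mathbf{N}}
\newcommand\kgp{\mathbf{K}}
\newcommand\tgp{\mathbf{T}}
\newcommand\Lgp{\mathrm{L}\gp}
\newcommand\kgpt{\widetilde{\kgp}}
\newcommand\ngpt{\widetilde{\ngp}}
\newcommand\bgpt{\widetilde{\bgp}}
\newcommand\al{\mathfrak{g}}
\newcommand\aal{\mathfrak{a}}
\newcommand\hal{\mathfrak{h}}
\newcommand\pal{\mathfrak{p}}
\newcommand\qal{\mathfrak{q}}
\newcommand\Lal{\mathrm{L}\al}
\newcommand\balt{\tilde{\mathfrak{b}}}
\newcommand\kalt{\tilde{\mathfrak{k}}}
\newcommand\nalt{\tilde{\mathfrak{n}}}
\newcommand\orb{\mathcal{O}}
\newcommand\toda{\mathcal{T}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Id{\mathrm{Id}}
\newcommand\real{\mathbb{R}}
\newcommand\cplx{\mathbb{C}}
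\newcommand\intgr{\mathbb{Z}}
\newcommand{\kf}[2]{\mathrm{B}(#1,#2)}
\newcommand{\bipp}[2]{\langle #1,#2\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newenvironment{pf}{\noindent{Proof}: }{ $_\Box$ \bigskip}

\begin{document}

\title{Gauge invariants on arbitrary coadjoint orbits\\ and the growth of their flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A good test of any proposed analog of the nonperiodic Toda lattice is whether it shares three properties of that lattice: global action--angle coordinates, computable long-time behavior, and complete integrability beyond the tridiagonal matrices. Quinn and Singer \cite{QS} proposed, as the affine analog, the system generated by the gauge invariants of a connection on the circle. They proved it completely integrable on one coadjoint orbit, the periodic Toda phase space, and distinguished it from the periodic Toda lattice by showing that its generic level sets are unbounded. This paper establishes all three properties for their system. The gauge invariants belong to a completely integrable system on \emph{every} finite-dimensional coadjoint orbit of the affine Borel group. These are the orbits of rational Hermitian loops, with any number of poles of any order. On the Toda phase space there are global action--angle coordinates, and the actions fill an open alcove. The long-time behavior there is of a new kind. The Lax matrix grows like $t/\log t$, with a constant governed by the Coxeter number, and we determine its spectrum up to a bounded error.

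All of these systems come from the construction of Kostant and Symes \cite{Ko}, \cite{Sy}, in which invariant functions are restricted to a coadjoint orbit of a Borel subgroup. For a finite-dimensional simple Lie algebra the tridiagonal orbit was solved by Moser \cite{Mo} and Kostant \cite{Ko}. On larger orbits the invariant functions are in general too few. The missing integrals, which are rational functions, were found for generic orbits by Deift, Li, Nanda and Tomei \cite{DLNT} and by Gekhtman and Shapiro \cite{GS}. For a centrally extended loop algebra at nonzero level the invariants are transcendental, being class functions of the monodromy of a differential equation, and their flows do not preserve a spectral curve. We know of no earlier proof of their integrability on orbits larger than that of \cite{QS}, and of no estimate for the rate at which their flows escape.

Our main tool is a symplectic change of variables which preserves every orbit and turns the logarithm of the diagonalized monodromy into a linear function. After recalling the setting in section~\ref{back} we construct this map in section~\ref{normal}. In section~\ref{orbits} we deduce complete integrability on all finite-dimensional orbits (proposition~\ref{main}). As in the finite-dimensional theory, the additional integrals may have poles. We also find out when they are needed. In section~\ref{toda} we show that every point of the Toda phase space is loop-regular, where \cite{QS} had this on a dense set, and we give the action--angle coordinates. In section~\ref{flows} we prove the growth law (corollary~\ref{growth}). For the other orbits that are not of finite type we show that almost every trajectory escapes to infinity, and we bound its speed from above only. A list of symbols follows the last section.

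Several ideas are borrowed. The change of variables is a loop group version of the charts of Leite, Saldanha and Tomei \cite{LST} and Mart\'\i nez Torres and Tomei \cite{MT}, which linearize the nonperiodic Toda flow on isospectral manifolds. It uses the Iwasawa factorization in the manner of Dorfmeister, Pedit and Wu \cite{DPW}. Its transition maps are real versions of the birational Weyl group actions of Noumi and Yamada \cite{NY}. The closest precedent for section~\ref{toda} is the work of Guest, Its, Kosmakov, Miyahara and Odoi \cite{GIKMO}. They parametrize the real solutions of a scalar radial Toda equation by an interval times a line, using the same factorization, and similar quotients of gamma functions appear in their formulas. Section~\ref{orbits} relies on a theorem of Vinberg and Yakimova \cite{VY} and on the standard device of passing to leading terms.

\section{Background}
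\label{back}

We begin with notation and the facts about loop groups that will be used. Throughout, analytic means real analytic, and all diffeomorphisms are analytic.

Let $\al$ be a complex simple Lie algebra of rank $\ell$ with Killing form $\kf{\cdot}{\cdot}$. Let $\gp=\kgp\agp\ngp$ be an Iwasawa decomposition of its simply connected group. Put $\bgp=\agp\ngp$, $\tgp=\exp(i\aal)$ and $\csg=\tgp\agp$, and let $\ngp_-$ be opposite to $\ngp$. We realize $\gp$ as a matrix group with $\kgp$ unitary, and choose a Chevalley basis $E_\alpha,H_\alpha$ with $E_\alpha^*=E_{-\alpha}$. The set of roots is $\Delta$, the simple roots are $\alpha_1,\dots,\alpha_\ell$, and the Weyl group is $W$. If $-\alpha_0$ is the highest root, then
\begin{equation}\label{marks}
m_0\alpha_0+m_1\alpha_1+\cdots+m_\ell\alpha_\ell=0
\end{equation}
with positive integers $m_i$ and $m_0=1$. The Coxeter number $h=\sum m_i$ satisfies $|\Delta|=h\ell$.

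The walls $\{\nu:\alpha(\nu)=j\}$, with $\alpha\in\Delta$ and $j\in\intgr$, cut $\aal$ into open alcoves. We call $\nu$ \emph{regular} if it lies in an alcove. For $i=0,\dots,\ell$ put
$$
a_i=\alpha_i+\delta_{i0},\qquad e_i=z^{\delta_{i0}}E_{\alpha_i},\qquad
f_i=z^{-\delta_{i0}}E_{-\alpha_i},\qquad H_i=H_{\alpha_i}.
$$
The fundamental alcove $C_0$ is the set where all the $a_i$ are positive. The reflections $s_i\nu=\nu-a_i(\nu)H_i$ generate the affine Weyl group $\widetilde W$, which acts simply transitively on the alcoves. The linear part of $w\in\widetilde W$ is denoted $\bar w$.

\bigskip
Fix a symmetric submultiplicative weight $\varpi$ on $\intgr$ of the kind used in \cite{GW} and \cite{QS}, such as $\varpi(j)=\exp(|j|^{2/3})$. Let $\Lal$ be the Banach space of loops $\sum\psi_jz^j$ in $\al$ with $\sum\varpi(j)|\psi_j|<\infty$. Let $\Lgp$ be the Banach--Lie group of loops in $\gp$ for the weight $(1+|j|)\varpi(j)$, which is of the same kind. With $D=z\,d/dz$, the gauge action of $\Lgp$ on $\Lal$ is
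$$
\gamma\cdot\psi=\gamma\psi\gamma^{-1}-(D\gamma)\gamma^{-1}.
$$
This is the coadjoint action of the central extension at level one. Any other nonzero real level reduces to it by scaling.

Let $\kgpt\subset\Lgp$ consist of the loops in $\kgp$. Let $\bgpt$ and $\ngpt$ consist of the loops holomorphic in the unit disk with value at $0$ in $\bgp$ and $\ngp$ respectively. Let $\ngpt_-$ consist of the loops holomorphic outside the disk with value at $\infty$ in $\ngp_-$. Subalgebras $\kalt,\balt,\nalt,\nalt_-$ of $\Lal$ are defined in the same way. Each $w\in\widetilde W$ has a representative $\dot w\in\kgpt$ with $\dot w\cdot\nu=w\nu$ for $\nu\in\aal$. We use three standard facts.

\begin{enumerate}
\item[(A)] Multiplication $\bgpt\times\kgpt\to\Lgp$ is a diffeomorphism \cite{GW}.

\item[(B)] Multiplication maps $\bgpt\times\ngpt_-\times\tgp$ diffeomorphically onto an open set $\Omega\subset\Lgp$. For each $g\in\Lgp$ there is a $w$ with $g\dot w\in\Omega$. (See \cite[Ch.~8]{PS} for smooth loops. The factors remain in $\Lgp$ because the weighted Wiener algebra is a decomposing $R$-algebra \cite[Ch.~II]{CG}.)

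\item[(C)] The Toeplitz operator $\mathsf T(g^{-1})$ on the Hardy space of matrix functions is Fredholm of index zero. It is invertible exactly when $g=g_+g_-$, with $g_\pm\in\Lgp$ holomorphic inside and outside the disk and $g_-(\infty)=\Id$. In that case $g_+=\mathsf T(g^{-1})^{-1}\Id$ \cite{CG}, \cite[Ch.~8]{PS}.
\end{enumerate}

A loop $g$ lies in $\Omega$ exactly when it factors as in (C) with $g_+(0)$ in the open set $\ngp\csg\ngp_-$. If $g=bn\tau$ as in (B), then $g_+=b\,n(\infty)\tau$. The norm of a Toeplitz operator is at most the supremum norm of its symbol. Hence \emph{$\Omega$ is open in $\Lgp$, and $b(0)$ is a continuous function of $g$, even for the topology of uniform convergence.}

\begin{lemma}\label{smooth}
If $\gamma$ is a smooth loop in $\gp$, $\nu\in\aal$ and $\gamma\cdot\nu\in\Lal$, then $\gamma\in\Lgp$.
\end{lemma}

\begin{pf}
With $\psi=\gamma\cdot\nu$ we have $D\gamma=\gamma\nu-\psi\gamma$. The weight $\varpi_M=\min(\varpi,M)$ satisfies $\varpi_M(i+j)\le\varpi(i)\varpi_M(j)$. So
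$$
\sum|j|\varpi_M(j)|\gamma_j|\le c\sum\varpi_M(j)|\gamma_j|<\infty
$$
with $c$ independent of $M$. Absorb the terms with $|j|>2c$ into the left side, and let $M\to\infty$.
\end{pf}

Let $\pal=i\kalt$ be the space of Hermitian loops. For $\phi\in\pal$ the solution of $\dot\Psi=-i\phi(e^{it})\Psi$, $\Psi(0)=\Id$, lies in $\kgp$, and $\Psi(2\pi)$ is the \emph{monodromy}. Its conjugacy class is gauge invariant. As in \cite{QS}, $\phi$ is \emph{loop-regular} if its monodromy is regular. The functions $F_1,\dots,F_\ell$ of \cite{QS} are the real and imaginary parts of the fundamental characters of the monodromy.

\begin{lemma}\label{diag}
Every $\phi\in\pal$ is of the form $k\cdot\nu$ with $k\in\kgpt$ and $\nu\in\aal$. For each alcove $C$, the map $(\nu,k\tgp)\mapsto k\cdot\nu$ is a diffeomorphism from $C\times\kgpt/\tgp$ onto the set of loop-regular elements.
\end{lemma}

\begin{pf}
Write $\Psi(2\pi)=u\exp(-2\pi i\nu)u^{-1}$ with $u\in\kgp$, and take
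\begin{equation}\label{floquet}
k(e^{it})=\Psi(t)\,u\exp(it\nu).
\end{equation}
Then $k\cdot\nu=\phi$, and $k\in\kgpt$ by lemma~\ref{smooth}. Since $\kgp$ is simply connected, $C$ parametrizes its regular conjugacy classes. The stabilizer in $\Lgp$ of a regular $\nu$ is $\csg$ \cite[Lemma 5.1]{QS}. So the map is bijective. Its differential is given by the general formula
\begin{equation}\label{vary}
\delta(\gamma\cdot\nu)=\Ad_\gamma\bigl(\delta\nu-(D+\ad\nu)(\gamma^{-1}\delta\gamma)\bigr).
\end{equation}
The operator $D+\ad\nu$ multiplies $z^jE_\alpha$ by $j+\alpha(\nu)$ and $z^j\hal$ by $j$. It is therefore invertible modulo $\hal$, with a gain of one derivative, and the differential is an isomorphism.
\end{pf}

For loop-regular $\phi$ let $\mu(\phi)$ be the point of $C_0$ gauge-conjugate to $\phi$. Every gauge invariant is a function of $\mu$ on the loop-regular set.

\bigskip
We turn to the coadjoint orbits. Let $\kf{\cdot}{\cdot}$ also denote the average of the Killing form over the circle, and let $\bipp{\cdot}{\cdot}$ be its real part. Then $\Lal=\pal\oplus\balt^\perp$ with $\balt^\perp=i\aal+\nalt$. Let $\Pi$ be the projection onto $\pal$. The pairing embeds $\pal$ in $\balt^*$, and the coadjoint action of $b\in\bgpt$ is $b*\phi=\Pi(\Ad_b\phi)$. Since $(Db)b^{-1}\in\balt^\perp$, we have $\Pi(b\cdot\psi)=b*\Pi\psi$ for every $\psi\in\Lal$. By an \emph{orbit} we mean an orbit of this action in $\pal$.

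For $\xi\in\pal$ let $\xi^0\in\aal$ and $\xi_-\in\nalt_-$ be its components in the triangular decomposition. Put $\xi^\flat=\xi^0+\xi_-$, so that $\Pi\xi^\flat=\xi$. Let $q_i(\xi)\in\cplx$ be the coefficient of $f_i$ in $\xi$. Each $u\in\balt$ gives a linear function $\hat u=\bipp{\cdot}{u}$, and $\{\hat u,\hat v\}=\widehat{[u,v]}$. Our convention is that $\dot P=\{F,P\}$ along the flow of $F$. For $X\in\aal$ the flow of $\hat X$ is then $\xi\mapsto e^{-tX}*\xi$. It fixes $\xi^0$ and multiplies $q_i$ by $e^{t\alpha_i(X)}$.

The Toda phase space $\toda$ is the orbit consisting of the loops
$$
(\nu,x):=\nu+\sum_{i=0}^\ell e^{\alpha_i(x)}(e_i+f_i),\qquad \nu,x\in\aal .
$$
The coordinates $\nu,x$ are canonical, and an element of $e^Y\ngpt$, with $Y\in\aal$, changes $x$ to $x-Y$. The periodic Toda Hamiltonian is ${\rm H}(\phi)=\frac12\kf{\phi}{\phi}$. It is a positive definite quadratic form on $\pal$.

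\begin{lemma}\label{rational}
The orbit of $\phi$ is finite-dimensional if and only if $\phi$ is a rational function of $z$. It is then a coadjoint orbit of the identity component of a real algebraic group, whose Lie algebra $\qal$ is a quotient of $\balt$. The action of $b\in\bgpt$ on it depends only on finite jets of $b$ at finitely many points of the open disk.
\end{lemma}

\begin{pf}
If the orbit is finite-dimensional, then for each $Y\in\al$ the vectors $\Pi[z^jY,\phi]$, $j\ge1$, are linearly dependent. So $p_Y[Y,\phi]$ is holomorphic in the disk for some polynomial $p_Y\ne0$. Since $\al$ has no center, $p\phi$ is holomorphic in the disk for some polynomial $p\ne0$. The product of $p$ with the negative frequency part of $\phi$ is then a polynomial. As $\phi$ is Hermitian, it is rational.

Conversely, if $\phi$ is rational we can choose such a $p$ with all its zeros in the open disk. The loops in $\balt$ divisible by $zp$ form an ideal of finite codimension on which $\phi$ vanishes. Let $\qal$ be the quotient. The connected group $\bgpt$ acts on $\qal^*$ through its image $\{g\in\gp(\cplx[z]/(zp)):g(0)\in\bgp\}$, which is a group of the stated kind.
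\end{pf}

\section{Triangular normal forms}
\label{normal}

In this section we use $\bgpt$ to gauge a Hermitian loop into lower triangular form. The monodromy class can then be read from the diagonal.

\begin{defn}
A {\rm presentation} of $\phi\in\pal$ is a triple $(b,n,\nu)\in\bgpt\times\ngpt_-\times\aal$ such that $k=bn$ lies in $\kgpt$ and $\phi=k\cdot\nu$. The element $\xi=\Pi(n\cdot\nu)$ is the corresponding {\rm normal form}.
\end{defn}

Since $n\cdot\nu\in\nu+\nalt_-$, the normal form satisfies
\begin{equation}\label{nf}
\xi^\flat=n\cdot\nu,\qquad \xi^0=\nu,\qquad \phi=b\cdot\xi^\flat=b*\xi .
\end{equation}
Every $\phi\in\pal$ has a presentation, whether or not it is loop-regular. Indeed, if $\phi=k\cdot\nu$ and $k\dot w=bn\tau$ as in (B), then $(b,n,w^{-1}\nu)$ is one. The next lemma lets us go in the other direction.

\begin{lemma}\label{frob}
The map $(\nu,n)\mapsto n\cdot\nu$ is a diffeomorphism from $C\times\ngpt_-$ onto $C+\nalt_-$, for every alcove $C$.
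\end{lemma}

\begin{pf}
It is a local diffeomorphism by (\ref{vary}), and it is injective because $\ngpt_-\cap\csg$ is trivial. Let $\psi\in\nu+\nalt_-$. No root vanishes on $\nu$, so after conjugating by a constant in $\ngp_-$ we may assume $\psi(\infty)=\nu$. Then $\psi(Rz)\to\nu$ in $\Lal$ as $R\to\infty$, so $\psi(Rz)$ lies in the image for large $R$. Thus $Dn=n\nu-\psi n$ has a holomorphic $\gp$-valued solution on $R<|z|\le\infty$ with $n(\infty)\in\ngp_-$. The equation is linear, so the solution continues to a single-valued function, holomorphic for $|z|>1$ and smooth for $|z|\ge1$. By lemma~\ref{smooth} it belongs to $\ngpt_-$.
\end{pf}

\begin{defn}
Let $\xi\in\pal$ and suppose $\nu=\xi^0$ is regular. Write $\xi^\flat=n\cdot\nu$ by lemma~\ref{frob}, and $n=b^{-1}k$ by {\rm(A)}. Define $\Phi(\xi)=k\cdot\nu$.
\end{defn}

Thus $\Phi(\xi)$ is the unique loop with normal form $\xi$. For an alcove $C$ put $\pal_C=\{\xi\in\pal:\xi^0\in C\}$.

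\begin{proposition}\label{lin}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi(\xi)$ lies on the orbit of $\xi$, and is gauge-conjugate to $\xi^0$.
\item It maps each $\pal_C$ diffeomorphically onto an open set $U_C\subset\pal$. The union of the $U_C$ is the set of loop-regular elements.
\item It preserves the symplectic form of every orbit.
\end{enumerate}
\end{proposition}

\begin{pf}
The first statement follows from (\ref{nf}). By (A) and (B), the map $n\mapsto k\tgp$ is an open embedding of $\ngpt_-$ in $\kgpt/\tgp$. Together with lemmas~\ref{diag} and~\ref{frob} and the existence of presentations, this gives the second.

For the third, put $\omega_\psi(u,v)=\bipp{Du+[\psi,u]}{v}$. This form is skew, and
$$
\omega_{\gamma\cdot\psi}(\Ad_\gamma u,\Ad_\gamma v)=\omega_\psi(u,v).
$$
For $u,v$ in the Lie algebra of $\bgpt$ it equals $\bipp{\psi}{[u,v]}$. This is the symplectic form at $\Pi\psi$, evaluated on the tangent vectors generated by $u$ and $v$.

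Let $\psi=\xi^\flat$. Take tangent vectors $\delta_1,\delta_2$ at $\xi$ generated by $u_1,u_2$, and put
$$
\beta_j=b^{-1}\delta_jb,\qquad \eta_j=n^{-1}\delta_jn,\qquad \kappa_j=k^{-1}\delta_jk .
$$
Then $\beta_j=\Ad_n(\kappa_j-\eta_j)$. Since $\Phi(\xi)=b*\xi$, the image of $\delta_j$ is generated by $\Ad_b(u_j+\beta_j)$. We must therefore show that
\begin{equation}\label{three}
\omega_\psi(u_1,\beta_2)+\omega_\psi(\beta_1,u_2)+\omega_\psi(\beta_1,\beta_2)=0 .
\end{equation}
For $v\in\balt$ we have $\omega_\psi(u_j,v)=-\bipp{\delta_j\psi}{v}$, and $\delta_j\psi$ is given by (\ref{vary}) with $\gamma=n$. The term $\delta_j\nu$ contributes nothing to (\ref{three}), because $\aal$ is orthogonal to both $\kalt$ and $\nalt_-$. The three terms of (\ref{three}) are thus
$$
\omega_\nu(\eta_1,\kappa_2-\eta_2),\qquad
\omega_\nu(\kappa_1-\eta_1,\eta_2),\qquad
\omega_\nu(\kappa_1-\eta_1,\kappa_2-\eta_2).
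$$
Their sum is $\omega_\nu(\kappa_1,\kappa_2)-\omega_\nu(\eta_1,\eta_2)$. Now $(D+\ad\nu)\kappa_1$ lies in $\pal$, which is orthogonal to $\kalt$. Also $(D+\ad\nu)\eta_1$ lies in $\nalt_-$, which is orthogonal to itself. So the sum vanishes.
\end{pf}

For $X\in\aal$ put $I_X=\bipp{\mu}{X}$. On $\pal_{wC_0}$ the function $I_X\circ\Phi$ differs from $\widehat{\bar wX}$ by a constant. So on a finite-dimensional orbit the trajectory of $I_X$ through $\phi=\Phi(\xi)$ is
\begin{equation}\label{flow}
\phi_t=\Phi\bigl(e^{-t\bar wX}*\xi\bigr),\qquad \xi\in\pal_{wC_0}.
\end{equation}
The trajectory of any other smooth gauge invariant $F(\mu)$ is obtained by taking $X=\nabla F(\mu(\phi))$.

It remains to see how the normal forms for different alcoves are related.

\begin{lemma}\label{exchange}
Let $(b,n,\nu)$ be a presentation of any $\phi\in\pal$, with normal form $\xi$. If $q_i(\xi)\ne0$, then $a_i(\nu)\ne0$ and $\phi$ has a presentation $(b',n',s_i\nu)$. Its normal form is $c^{-1}*\xi$, where
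$$
c^{-1}\in\exp\bigl(\log|q_i(\xi)/a_i(\nu)|\,H_i\bigr)\,\ngpt .
$$
\end{lemma}

\begin{pf}
Write $n=\exp(yf_i)\,n_1$, where $y\in\cplx$ and $n_1$ lies in the normal subgroup of $\ngpt_-$ belonging to the negative root spaces other than $\cplx f_i$. That subgroup is normalized by the copy of $SL(2,\cplx)$ generated by $e_i$ and $f_i$. Since $(D+\ad\nu)f_i=-a_i(\nu)f_i$, we have $q_i(\xi)=y\,a_i(\nu)$. Hence both factors are nonzero. With $\varepsilon=y/|y|$,
$$
\begin{pmatrix}1&0\\ y&1\end{pmatrix}=
\begin{pmatrix}|y|^{-1}&\bar\varepsilon\\ 0&|y|\end{pmatrix}
\begin{pmatrix}1&0\\ -1/\bar y&1\end{pmatrix}
\begin{pmatrix}0&-\bar\varepsilon\\ \varepsilon&0\end{pmatrix}.
$$
Call the corresponding loops on the right $c$, $n_2$ and $s$. Then $c\in\bgpt$, and $s\in\kgpt$ represents $s_i$. Put $b'=bc$ and $n'=n_2\,sn_1s^{-1}\in\ngpt_-$. Then $b'n'=ks^{-1}$ lies in $\kgpt$ and carries $s_i\nu$ to $\phi$. The new normal form is $b'^{-1}*\phi=c^{-1}*\xi$.
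\end{pf}

\section{Complete integrability on every orbit}
\label{orbits}

We now fix an orbit $\orb$ of finite dimension $2d$ and complete the gauge invariants to an integrable system on it. The orbit is a connected analytic manifold, so an analytic function on it that is not identically zero vanishes only on a null set.

Let $J$ be the set of $i$ for which $q_i$ is not identically zero on $\orb$, and put $r=\min(|J|,\ell)$. We call $\orb$ \emph{full} if $J=\{0,\dots,\ell\}$, and \emph{of finite type} otherwise. The Toda phase space is full.

Orbits of finite type belong to the nonperiodic theory. The annihilator of such an orbit is a closed ideal of $\balt$ containing $\cplx e_i$ for each $i\notin J$. So $\orb$ lies in the finite-dimensional reductive algebra $\al_J$ generated by $\hal$ and the $e_i,f_i$ with $i\in J$. Choose $\zeta\in\aal$ with $\alpha_i(\zeta)=\delta_{i0}$ for $i\in J$. Then $D=\ad\zeta$ on $\al_J$, and the corresponding group $\gp_J$ acts by
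\begin{equation}\label{levi}
\gamma\cdot\psi=\Ad_\gamma(\psi+\zeta)-\zeta .
\end{equation}
Section~\ref{normal} holds for $\gp_J$ with the same proofs, since (A), (B) and lemmas~\ref{diag} and~\ref{frob} become classical facts about reductive groups. For orbits of finite type we use this version of $\Phi$ and $\mu$. Thus ``regular'' and ``loop-regular'' then mean that the sum with $\zeta$ is regular in $\al_J$, and the alcoves are replaced by the Weyl chambers of $\al_J$ translated by $-\zeta$. The gauge invariants are still functions of $\mu$.

\begin{lemma}\label{dense}
The map $\xi\mapsto\xi^0$ has generic rank $r$ on $\orb$. Almost every point of $\orb$ lies in all the sets $U_C$ and has $q_i\ne0$, for all $i\in J$, in each of its normal forms.
\end{lemma}

\begin{pf}
Let $Z\subset\orb$ be the null set where $\prod_{i\in J}q_i=0$. The vector field generated by $ce_i$ changes $\xi^0$ at the rate ${\rm Re}(cq_i)H_i$. On the other hand $\hat X$ is constant on $\orb$ if $\alpha_i(X)=0$ for all $i\in J$. So off $Z$ the map $\xi\mapsto\xi^0$ is a submersion to a translate of the span of the $H_i$, $i\in J$. This proves the first claim.

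In particular $\xi^0$ is regular somewhere on $\orb$, and $\orb$ contains loop-regular points by proposition~\ref{lin}. The remaining points are the zeros of an analytic function, namely the discriminant of the monodromy (or of $\phi+\zeta$, in finite type). So they form a null set. The image of $Z$ under $\Phi$ is also null, because there are countably many alcoves. A point outside these two sets lies in some $U_C$. By lemma~\ref{exchange} it lies in $U_{s_iC}$ for each $i\in J$, and by repetition in every $U_C$.
\end{pf}

We write $\orb^\circ$ for the set of points described in the lemma. Since $\orb^\circ\subset U_{C_0}$, it now suffices to complete the linear functions $\hat X$ to an integrable system.

We use the following result of Vinberg and Yakimova \cite[Theorem 2]{VY}. Let $\qal$ be the Lie algebra of a connected algebraic group over any field of characteristic zero, and let $\mathcal P$ be the quotient of the symmetric algebra of $\qal$ by an invariant prime ideal. Then $\mathcal P$ contains ${\rm tr.deg}\,\mathcal P-\frac12{\rm rk}\,\mathcal P$ algebraically independent commuting elements, where ${\rm rk}$ is the generic rank of the bracket.

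\begin{lemma}\label{algebraic}
There are $d-r$ commuting $\agp$-invariant rational functions on $\orb$ which, together with the functions $\hat X$ for $X\in\aal$, have generic rank $d$.
\end{lemma}

\begin{pf}
Let $\mathcal P$ be the algebra of real polynomial functions on $\orb\subset\qal^*$. It is a domain, and by lemma~\ref{rational} its transcendence degree and rank are both $2d$. So it contains a Poisson commutative subalgebra $\mathcal Q$ which is a polynomial ring in $d$ generators.

The action of $\aal$ grades $\mathcal P$ by the root lattice, compatibly with the product and the bracket. Choose a translation invariant total order on the lattice. Let $\mathcal Q'$ be the span of the highest components of the elements of $\mathcal Q$. This is again a Poisson commutative subalgebra. We claim that its transcendence degree $d'$ is at least $d$.

Let $\mathcal P_m$ be the space of polynomials of degree at most $m$ on $\orb$. It is graded, so for large $m$
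$$
\dim(\mathcal Q'\cap\mathcal P_m)\ge\dim(\mathcal Q\cap\mathcal P_m)\ge cm^d
$$
with $c>0$. Choose $2d-d'$ linear functions algebraically independent over $\mathcal Q'$. Multiply their monomials of degree at most $m$ by a basis of $\mathcal Q'\cap\mathcal P_m$. This gives at least $c'm^{3d-d'}$ linearly independent elements of $\mathcal P_{2m}$. Since $\dim\mathcal P_{2m}=O(m^{2d})$, the claim follows.

Hence there are algebraically independent commuting weight vectors $P_1,\dots,P_d$. Number them so that the weights $\lambda_1,\dots,\lambda_s$ of the first $s$ form a basis for the span of all their weights. For $j>s$, multiply a positive power of $P_j$ by integer powers of $P_1,\dots,P_s$ to obtain a function $G_j$ of weight zero. The $G_j$ are independent, and they commute with each other, with the $P_i$ and with every $\hat X$.

Choose $X_1,\dots,X_s\in\aal$ with $\lambda_i(X_j)=\delta_{ij}$, so that $\{\hat X_j,P_i\}=\delta_{ij}P_i$. Pairing a linear relation among $d\hat X_1,\dots,d\hat X_s,dG_{s+1},\dots,dG_d$ with the Hamiltonian vector fields of $P_1,\dots,P_s$ shows that these $d$ differentials are generically independent. The functions $\hat X$ have rank $r$, so $d-r$ of the $G_j$ complete them.
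\end{pf}

Call a function \emph{meromorphic} if it is locally a quotient of analytic functions.

\begin{proposition}\label{main}
On every orbit $\orb$ of finite dimension $2d$, the gauge invariants belong to a completely integrable system. More precisely, $F_1,\dots,F_\ell$ have generic rank $r$, and there are $d-r$ further functions with these properties.
\begin{enumerate}
\item They are rational functions of the normal form, and are meromorphic on the whole loop-regular part of $\orb$.
\item They commute with each other and with $F_1,\dots,F_\ell$.
\item On an open set of full measure, invariant under the flows of the $F_j$, they are analytic and together with the $F_j$ have rank $d$.
\end{enumerate}
\end{proposition}

\begin{pf}
By proposition~\ref{lin} and lemma~\ref{dense}, $\Phi$ is a symplectomorphism from $\orb\cap\pal_{C_0}$ onto an open set of full measure, and $\mu\circ\Phi(\xi)=\xi^0$. The analytic map $(F_1,\dots,F_\ell)$ has discrete fibers on $\aal$. So its restriction to an affine subspace is generically an immersion, and the $dF_j$ generically span the same space as the $dI_X$. Transporting the functions of lemma~\ref{algebraic} by $\Phi$ now gives everything except meromorphy.

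Let $G$ be one of those functions. Near any loop-regular point we can choose $k$ analytic in $\phi$ with $\phi=k\cdot\mu(\phi)$. Almost everywhere $k=bn\tau\in\Omega$, and the normal form is $b^{-1}*\phi$. Write $b=ua$ with $u\in\ngpt$ and $a\in\agp$. By $\agp$-invariance the transported function is $G(u^{-1}*\phi)$. In finite type $u$ is a rational function of $k$, and we are done.

For a full orbit, $u=k_+k_+(0)^{-1}u(0)$, and $u(0)$ is the $\ngp$-component of $k_+(0)\in\ngp\csg\ngp_-$. By lemma~\ref{rational}, $G(u^{-1}*\phi)$ is therefore a real rational function of $\phi$ and of finitely many derivatives of $k_+$ at interior points. Now $\mathsf T(k^{-1})$ is an analytic family of Fredholm operators, invertible almost everywhere. By the analytic Fredholm theorem its inverse is locally an analytic family divided by a scalar analytic function. By (C) the same holds for $k_+$.
\end{pf}

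On a full orbit one can also separate off the variables conjugate to $\mu$. Call $\xi$ \emph{tridiagonal} if $\xi_-$ is a linear combination of $f_0,\dots,f_\ell$.

\begin{proposition}\label{angles}
A full orbit has an open subset of full measure which is symplectomorphic to a product $(C_0\times\aal)\times R$, with $\dim R=2d-2\ell$. The projection to $C_0$ is $\mu$, and the flow of $I_X$ translates $\aal$ by $tX$ and fixes $R$. Moreover $d=\ell$ if and only if the orbit consists of tridiagonal elements.
\end{proposition}

\begin{pf}
Choose linearly independent positive roots $\beta_1,\dots,\beta_\ell$ such that none of the functions $y_j=\kf{\cdot}{E_{\beta_j}}$ vanishes identically on $\orb$. The simple roots are one such choice. Take a choice for which the sum of the heights is greatest. Then $\kf{\cdot}{[E_{\beta_i},E_{\beta_j}]}$ vanishes on $\orb$, since otherwise we could replace $\beta_i$ by $\beta_i+\beta_j$. So the real and imaginary parts of the $y_j$ all commute.

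On the set where no $y_j$ vanishes, define $\vartheta\in\aal$ by $\beta_j(\vartheta)=\log|y_j|$. The flow of $\hat X$ translates $\vartheta$ by $tX$, so $\xi^0$ and $\vartheta$ satisfy the canonical relations. The flow of $\log|y_j|$ conserves all the $y_i$. It is therefore given on each trajectory by a one-parameter subgroup of $\exp(\cplx E_{\beta_j})$, and is complete. These $2\ell$ commuting complete flows identify our set symplectically with $(\aal\times\aal)\times R$, where $R=\{\xi^0=\vartheta=0\}$. Restrict to $\xi^0\in C_0$ and apply $\Phi$.

A full tridiagonal orbit has dimension $2\ell$, just as $\toda$ does. Conversely, suppose $d=\ell$. Then $\xi^0,\vartheta$ are local coordinates. The function $\arg y_j$ commutes with them, so it is locally constant. For $u\in\nalt$ the bracket $\{\hat u,y_j\}=\kf{\cdot}{[u,E_{\beta_j}]}$ is thus a real multiple of $y_j$. It is complex linear in $u$, so it vanishes. Hence each $\hat u$ is locally a function of $\vartheta$, and these functions commute. This says that $\orb$ annihilates $[\nalt,\nalt]$, which means that it is tridiagonal.
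\end{pf}

In particular every regular conjugacy class of $\kgp$ occurs as a monodromy on every full orbit, and the flows have $2d-\ell$ independent common integrals. The tridiagonal orbits are the only full orbits on which the gauge invariants suffice by themselves.

\section{Action--angle coordinates}
\label{toda}

We next show that on the Toda phase space no exceptional set has to be removed.

\begin{proposition}\label{global}
Every element of $\toda$ is loop-regular. For each alcove $C$ the map $\Phi\colon\toda\cap\pal_C\to\toda$ is a symplectomorphism.
\end{proposition}

\begin{pf}
Take a presentation $(b,n,\nu)$ of $\phi\in\toda$. Every normal form of $\phi$ lies in $\toda$, where no $q_i$ vanishes. By lemma~\ref{exchange}, for each $w\in\widetilde W$ there is a presentation with last entry $w\nu$, and $a_i(w\nu)\ne0$ for all $i$. Every wall is a $\widetilde W$-translate of a wall of $C_0$. So $\nu$ is regular, and $\phi$ lies in every $U_C$. Now apply proposition~\ref{lin}.
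\end{pf}

We normalize the angles so that they do not depend on the alcove, up to the action of $W$. For regular $\nu$ put
$$
\sigma(\nu)=\frac12\sum_{\alpha>0}\log\left|\frac{\Gamma(\alpha(\nu))}{\Gamma(1-\alpha(\nu))}\right|H_\alpha .
$$

\begin{defn}
If $\phi=\Phi(\nu,x)\in\toda$ with $\nu\in C_0$, let $\theta(\phi)=x+\sigma(\nu)$.
\end{defn}

Each term of $\sigma$ is a gradient, so this shift is canonical. Proposition~\ref{global} and (\ref{flow}) give:

\begin{corollary}\label{aa}
The map $(\mu,\theta)\colon\toda\to C_0\times\aal$ is a symplectomorphism, and the flow of $I_X$ is $\theta\mapsto\theta+tX$. Every nonempty level set of $(F_1,\dots,F_\ell)$ is a single copy of $\real^\ell$.
\end{corollary}

\begin{lemma}\label{gamma}
If $\phi=\Phi(\nu,x)$ with $\nu\in wC_0$, then $x+\sigma(\nu)=\bar w\,\theta(\phi)$.
\end{lemma}

\begin{pf}
By lemma~\ref{exchange}, $\Phi(\nu,x)=\Phi(s_i\nu,x')$ with $x'=\bar s_ix+\log|a_i(\nu)|H_i$. So it suffices to prove
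\begin{equation}\label{cocycle}
\sigma(s_i\nu)=\bar s_i\sigma(\nu)-\log|a_i(\nu)|\,H_i .
\end{equation}
For $\alpha\in\Delta$ let $\tilde\alpha$ be the function $\alpha+j$, $j\in\intgr$, whose values on $C_0$ lie in $(0,1)$. Then $\sigma=\frac12\sum_{\alpha\in\Delta}\log|\Gamma(\tilde\alpha)|H_\alpha$. Only the wall $a_i=0$ separates $C_0$ from $s_iC_0$, so $\tilde\alpha\circ s_i=\widetilde{\bar s_i\alpha}$ for $\alpha\ne\pm\alpha_i$. The sum over these roots is therefore equivariant. The two remaining roots contribute $\frac12\log|\Gamma(a)/\Gamma(1-a)|H_i$, where $a=a_i(\nu)$. Now (\ref{cocycle}) follows from
$$
\frac{\Gamma(a)\,\Gamma(-a)}{\Gamma(1-a)\,\Gamma(1+a)}=-\frac1{a^2}.
$$
\end{pf}

\section{Growth of the flows}
\label{flows}

In this section we find how fast the trajectories go to infinity. The idea is that a large element of $\toda$ has a normal form, over a distant alcove, whose diagonal is close to its spectrum and whose coordinate $x$ is only logarithmically large. Lemma~\ref{gamma} and Stirling's formula then relate the spectrum to $\theta$. Define $\Lambda\colon\aal\to\aal$ by
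$$
\Lambda(\nu)=\sum_{\alpha>0}\alpha(\nu)\,\log\Bigl(1+\frac{|\alpha(\nu)|}{e}\Bigr)H_\alpha .
$$

\begin{lemma}\label{stirling}
The map $\Lambda$ is a $W$-equivariant homeomorphism, and:
\begin{enumerate}
\item $\sigma(\nu)=\Lambda(\nu)+O(\log(2+|\nu|))$, uniformly for $\nu$ bounded away from the walls.
\item If $|\Lambda(\nu')-\Lambda(\nu)|\le c\log(2+|\nu|)$, then $|\nu'-\nu|$ is bounded in terms of $c$.
\item For $X\ne0$, as $|t|\to\infty$,
$$
\Lambda^{-1}(tX)=\frac{t}{h\log|t|}\,\bigl(X+o(1)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{pf}
The function $\iota(s)=s\log(1+|s|/e)$ is odd, strictly increasing and unbounded. So $\Lambda$ is the gradient of a $W$-invariant, strictly convex, superlinear function, and hence is an equivariant homeomorphism. Also $\iota(s)=s\log|s|-s+O(1)$. Statement 1 follows from Stirling's formula and $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$.

We have $\iota'(s)\ge\log(1+|s|/e)$. At least a third of any interval with endpoint $s$ consists of points of modulus at least $|s|/2$. Hence
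$$
(\iota(s')-\iota(s))(s'-s)\ge\tfrac13\log\bigl(1+|s|/(2e)\bigr)\,(s'-s)^2 .
$$
For $\nu\ne0$ the span of the roots not vanishing on $\nu$ is stable under every root reflection, so it is all of $\aal^*$. By compactness there is an $\epsilon>0$ such that, for any $\nu$ and $Y$, some root has both $|\alpha(\nu)|\ge\epsilon|\nu|$ and $|\alpha(Y)|\ge\epsilon|Y|$. Pairing $\Lambda(\nu')-\Lambda(\nu)$ with $Y=\nu'-\nu$ now gives
$$
|\Lambda(\nu')-\Lambda(\nu)|\ge c_1\log\bigl(1+\epsilon|\nu|/(2e)\bigr)\,|\nu'-\nu|
$$
with $c_1>0$. This proves statement 2 for $|\nu|\ge1$. For $|\nu|\le1$ it holds because $\Lambda$ is proper.

The linear map $\nu\mapsto\sum_{\alpha>0}\alpha(\nu)H_\alpha$ commutes with $W$ and has trace $|\Delta|$, so it is multiplication by $h$. Thus $\Lambda(\nu)=h\nu\log|\nu|+O(|\nu|)$ for large $\nu$. If $\Lambda(\nu)=tX$, then $\log|\nu|\sim\log|t|$, and statement 3 follows.
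\end{pf}

\begin{proposition}\label{spectrum}
Let $E\subset C_0$ be compact. There is a constant $c$ such that, for every $\phi\in\toda$ with $\mu(\phi)\in E$ and every $z\in S^1$, the matrix $\phi(z)$ lies within distance $c$ of a $\kgp$-conjugate of $\Lambda^{-1}(\theta(\phi))$.
\end{proposition}

\begin{pf}
It is enough to show that every sequence $\phi_j$ of such elements has a subsequence along which the distance is bounded uniformly in $z$. We pass to subsequences without further mention.

\medskip
First we diagonalize $\phi_j$ up to a bounded error. By (\ref{marks}) there is an index $i$ with $q_i(\phi_j)\le1$ for all $j$. Let $J$ be the set of the other indices. Then $\phi_j-q_i(\phi_j)(e_i+f_i)$ lies in $\al_J$. By (\ref{levi}) it can be gauged into $\aal$ by the compact group $\gp_J\cap\kgpt$. Hence
\begin{equation}\label{rough}
\phi_j=\kappa_j\cdot(\lambda_j+\epsilon_j),
\end{equation}
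where $\lambda_j\in\aal$, $\kappa_j\to\kappa$ in $\kgpt$, and $\epsilon_j\to\epsilon$ in $\pal$. In particular $\phi_j(z)=\Ad_{\kappa_j(z)}\lambda_j+O(1)$.

Moving a bounded term from $\lambda_j$ into $\epsilon_j$, we may take $\lambda_j$ in the coroot lattice, so that $z^{\lambda_j}\in\kgpt$. We may assume that for each root $\alpha$ the integers $\alpha(\lambda_j)$ are constant or tend to $\pm\infty$. Moving $\lambda_1$ into $\epsilon_j$ as well makes the constants zero. Let $\mathbf M$ be the centralizer in $\kgp$ of all the $\lambda_j$. It is connected and contains $\tgp$.

\medskip
Next we diagonalize exactly. Put
$$
\epsilon_j'=z^{\lambda_j}\cdot(\lambda_j+\epsilon_j)=z^{\lambda_j}\epsilon_jz^{-\lambda_j}.
$$
These loops are uniformly bounded. By the Riemann--Lebesgue lemma they converge weakly to the loop $\epsilon'$ obtained from $\epsilon$ by deleting the root components with $|\alpha(\lambda_j)|\to\infty$. The solutions $\Psi_j$ of their monodromy equations are uniformly Lipschitz. Passing to the limit in the integral equation shows that they converge uniformly on $[0,2\pi]$ to the solution $\Psi$ for $\epsilon'$. This solution takes values in $\mathbf M$.

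Since $\mu(\phi_j)\in E$, the element $\Psi(2\pi)$ is regular in $\kgp$. Write it as $u\exp(-2\pi i\rho)u^{-1}$ with $u\in\mathbf M$ and $\rho\in\aal$. By regularity, $\Psi_j(2\pi)=u_j\exp(-2\pi i\rho_j)u_j^{-1}$ with $u_j\to u$ in $\kgp$ and $\rho_j\to\rho$. Formula (\ref{floquet}) gives $\gamma_j\in\kgpt$ with $\gamma_j\cdot\rho_j=\epsilon_j'$. The $\gamma_j$ converge uniformly to a loop $\gamma\in\kgpt$ with values in $\mathbf M$. By (\ref{rough}),
$$
\phi_j=k_j\cdot(\lambda_j+\rho_j),\qquad k_j=\kappa_j\,z^{-\lambda_j}\gamma_j\,z^{\lambda_j}.
$$
The loops $z^{\lambda_j}$ are unitary and commute with $\gamma$. Therefore $k_j\to\kappa\gamma$ uniformly.

\medskip
Finally we choose the normal form. Take $w$ with $\kappa\gamma\dot w\in\Omega$. By the remark following (C), for large $j$ we have $k_j\dot w=b_jn_j\tau_j$, and $b_j(0)$ converges in $\bgp$. This gives a presentation of $\phi_j$ whose normal form $(\nu_j,x_j)=b_j^{-1}*\phi_j$ satisfies
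$$
\nu_j=w^{-1}(\lambda_j+\rho_j)=\bar w^{-1}\lambda_j+O(1),\qquad x_j=x(\phi_j)+O(1).
$$
All the coefficients $q_0(\phi_j),\dots,q_\ell(\phi_j)$ are $O(1+|\lambda_j|)$. With (\ref{marks}) this gives $x_j=O(\log(2+|\nu_j|))$. The points $\nu_j$ lie in $\widetilde WE$, so they are bounded away from the walls. By lemma~\ref{gamma} and the first part of lemma~\ref{stirling}, there are $\bar w_j\in W$ with
$$
\bar w_j\,\theta(\phi_j)=x_j+\sigma(\nu_j)=\Lambda(\nu_j)+O(\log(2+|\nu_j|)).
$$
By the second part, $\bar w_j\Lambda^{-1}(\theta(\phi_j))=\nu_j+O(1)$. So both $\Lambda^{-1}(\theta(\phi_j))$ and $\phi_j(z)$ are within a bounded distance of $\kgp$-conjugates of $\lambda_j$.
\end{pf}

\begin{corollary}\label{growth}
Let $\phi_t$ be any trajectory in $\toda$ of a smooth gauge invariant $F(\mu)$, and suppose $X=\nabla F(\mu(\phi_0))$ is nonzero. Then $\phi_t(z)$ stays within a bounded distance of the $\kgp$-conjugacy class of $\Lambda^{-1}(tX)$, for all $t\in\real$ and $z\in S^1$. In particular, as $t\to\pm\infty$,
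$$
{\rm H}(\phi_t)\sim\frac{\kf{X}{X}}{2h^2}\,\frac{t^2}{(\log|t|)^2}.
$$
\end{corollary}

\begin{pf}
By corollary~\ref{aa}, $\theta(\phi_t)=\theta(\phi_0)+tX$. By lemma~\ref{stirling}, $\Lambda^{-1}(\theta(\phi_t))=\Lambda^{-1}(tX)+O(1)$. Apply proposition~\ref{spectrum} and the last part of lemma~\ref{stirling}.
\end{pf}

The differentials of the fundamental characters are independent at regular elements. So the corollary applies to every trajectory of every nonzero linear combination of the $F_j$.

We close with the other full orbits. Corollary~\ref{growth} shows that the order of the last bound below is attained.

\begin{proposition}\label{escape}
Let $\orb$ be a full finite-dimensional orbit, let $X\ne0$, and let $\phi_t$ be the trajectory of $I_X$ through $\phi\in\orb^\circ$. Then ${\rm H}(\phi_t)\to\infty$ as $|t|\to\infty$, and ${\rm H}(\phi_t)=O(t^2)$. If $\phi$ is a Laurent polynomial, then ${\rm H}(\phi_t)=O\bigl(t^2/(\log|t|)^2\bigr)$.
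\end{proposition}

\begin{pf}
Suppose that ${\rm H}(\phi_{t_j})$ is bounded while $|t_j|\to\infty$. The orbit lies in a finite-dimensional subspace of $\pal$, so we may assume that $\phi_{t_j}$ converges. The limit has the same monodromy class as $\phi$, and so lies in some $U_{wC_0}$. Let $\xi$ be the normal form of $\phi$ over this alcove. By (\ref{flow}) and proposition~\ref{lin}, $e^{-t_j\bar wX}*\xi$ converges. No $q_i(\xi)$ is zero, so $t_j\alpha_i(\bar wX)$ is bounded above for $i=0,\dots,\ell$. This contradicts (\ref{marks}).

For the upper bounds, let $(b_t,n_t,\mu)$ be the presentation of $\phi_t$ over $C_0$, and put $k_t=b_tn_t$. By (\ref{flow}), $n_t=e^{-tX}n_0e^{tX}$. Hence $k_t=c_tk_0e^{tX}$ with $c_t\in\bgpt$. On the circle the operator norm of $c_t$ equals that of $e^{-tX}$, and by the maximum principle this bounds $c_t$ in the disk.

The equation $Dk_0=k_0\mu-\phi k_0$ continues $k_0$ to any annulus $\varrho\le|z|\le1$ free of poles of $\phi$. Let $M(\varrho)$ be the maximum of $\log\|k_0\|$ on $|z|=\varrho$. The subharmonic function $\log\|k_t\|$ vanishes on the outer circle, and is at most $c|t|+M(\varrho)$ on the inner one. So on the annulus
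$$
\log\|k_t(z)\|\le L\log\frac1{|z|},\qquad L=\frac{c|t|+M(\varrho)}{\log(1/\varrho)} .
$$
Differentiating radially at $|z|=1$ shows that the eigenvalues of the Hermitian matrix $-(Dk_t)k_t^{-1}$ are at most $L$. Its trace is zero, so $\phi_t=k_t\cdot\mu=O(1+L)$ on the circle. A fixed $\varrho$ gives the first bound. If $\phi$ is a Laurent polynomial of degree $m$, then Gronwall's inequality gives $M(\varrho)=O(\varrho^{-m})$, and we take $\varrho=|t|^{-1/m}$.
\end{pf}

\begin{corollary}
On a full finite-dimensional orbit, no nonconstant smooth function of $\mu$ commutes with the periodic Toda Hamiltonian.
\end{corollary}

\begin{pf}
If $F(\mu)$ commutes with ${\rm H}$, then ${\rm H}$ is constant on its trajectories. By proposition~\ref{escape}, $\nabla F$ vanishes on $\mu(\orb^\circ)$. This set is dense in $C_0$ by lemma~\ref{dense} and proposition~\ref{angles}, so $F$ is constant.
\end{pf}

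\newpage
\begin{center}Glossary of Notation\end{center}

\begin{tabbing}
\hspace{3.4cm} \= \kill
$W$, $\widetilde W$, $h$ \> the Weyl group, affine Weyl group and Coxeter number\\
$a_i$, $s_i$, $C_0$ \> the simple affine roots, their reflections, the fundamental alcove\\
\\
$\kgpt$ \> the loops with values in $\kgp$\\
$\bgpt$, $\ngpt_-$ \> the upper triangular and lower unipotent loop groups\\
$\gamma\cdot\psi$, $b*\phi$ \> the gauge action and the coadjoint action of $\bgpt$\\
\\
$\pal$ \> the Hermitian loops\\
$\xi^0$, $\xi^\flat$, $q_i(\xi)$ \> the diagonal part, lower triangular part and $f_i$-coefficient of $\xi$\\
$\pal_C$, $U_C$ \> the loops with $\xi^0\in C$, and their image under $\Phi$\\
$\Phi$ \> the map from a normal form to the loop it represents\\
\\
$\toda$, ${\rm H}$ \> the periodic Toda phase space and Hamiltonian\\
$\mu$, $\theta$ \> the actions, and the conjugate angles on $\toda$\\
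$I_X$ \> the gauge invariant $\bipp{\mu}{X}$\\
$\Lambda$ \> the map relating the spectrum to the angles
\end{tabbing}

\end{document}
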